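\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ass}[2]{\vskip0.3cm\noindent{\bf #1}. {\sl #2}\vskip0.3cm}
\newcommand{\tG}{{\tilde G}}\newcommand{\tM}{{\tilde M}}
\newcommand{\tL}{{\tilde L}}\newcommand{\tR}{{\tilde R}}
\newcommand{\tP}{{\tilde P}}\newcommand{\tQ}{{\tilde Q}}
\newcommand{\bG}{{\bf G}}\newcommand{\bM}{{\bf M}}\newcommand{\bL}{{\bf L}}
\newcommand{\cA}{{\cal A}}\newcommand{\cL}{{\cal L}}\newcommand{\cM}{{\cal M}}
\newcommand{\hg}{\hat{\mathfrak g}}\newcommand{\hh}{\hat{\mathfrak h}}
\newcommand{\bg}{\boldsymbol{\gamma}}\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\covol}{\operatorname{covol}}\newcommand{\Par}{\operatorname{Par}}

\begin{document}

\title{Weighted orbital integrals and endoscopy over a $p$-adic field: stabilisation with normalised intertwining operators}
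\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

This article concerns the local identities stated by Waldspurger in [II]. Let $F$ be a $p$-adic field, $(G,\tG,{\bf a})$ a triple over $F$ as in that paper, $\omega$ the character attached to ${\bf a}$, and $\tM$ a Levi space of $\tG$. Theorems 1.10 and 1.16 of [II] express the $\omega$-equivariant weighted orbital integrals $I_\tM^\tG(\bg,f)$ by stable distributions on endoscopic spaces. M{\oe}glin and Waldspurger [MW] deduced them from the weighted fundamental lemma, following Arthur [A8] in the untwisted case. That lemma has now been proved in the required generality by Halleck-Dub\'e [HD], who extends the work of Chaudouard and Laumon [CL]. Gratien and Pig\'e [GP] give another approach to it.

These distributions depend on a normalisation of the weighted characters. Arthur first defined them with normalised intertwining operators ([A1], [A3]). According to Langlands ([L], Appendix II), the normalising factors should be quotients $L(s)/\epsilon(s)L(1+s)$. The general existence theorem for normalising factors ([A4]) does not relate the factors of one $p$-adic group to those of another. Arthur [A6] therefore introduced a ``canonical'' normalisation, which uses no normalising factors, at the price of weighted characters that no longer vanish on spherical functions. The general results quoted above hold for that normalisation. Normalised operators were used by Arthur and Clozel [AC] for inner forms and cyclic base change of $GL(n)$.

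We prove the identities for normalised operators, for every triple and every $p$. In fact we prove them for an infinite-dimensional vector space of normalisations $\Phi$, which we call gauges. Theorem 1.6 says that, for every gauge and every stable geometric distribution $\bd$ on an elliptic relevant endoscopic datum $\bM'$ of $\tM$,
$$I_\tM^\tG({\rm transfer}(\bd),\Phi,f)=\sum_{\tilde s}i_{\tM'}(\tG,\tG'(\tilde s))\,S_{\bM'}^{\bG'(\tilde s)}(\bd,B^\tG,\Phi,f^{\bG'(\tilde s)}),$$
and that the distributions on the right are stable. The case $\Phi=0$ is Theorems 1.10 and 1.16 of [II]. Another gauge $\Phi_L$ comes from normalising factors that are defined for all tempered representations of all groups. Wherever Langlands' formula for Plancherel measures holds, these are his factors, conductors included, up to constants that do not affect weighted characters. We neither prove nor use that formula. For $\Phi_L$, the theorem contains the weighted fundamental lemma for singular distributions ([II], Theorem 4.4) as a special case.

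An example shows what has to be proved. Take $\tG=G=SO(7)$ and $M=GL(1)\times SO(5)$. The centre of $\hat M$ has two positive weights $\beta$ and $2\beta$ in $\hg$, with weight spaces of dimensions $4$ and $1$. Harish-Chandra's $\mu$-function splits accordingly as $\mu_\beta(\sigma,s)\mu_{2\beta}(\sigma,2s)$. The second factor is the $\mu$-function of the endoscopic group $SO(3)\times SO(5)$. A change of gauge adds to the weighted character of $\sigma$ its induced character times a number $x_1+2x_2$, where $x_j$ depends only on $\mu_{j\beta}(\sigma,\cdot)$. For $SO(3)\times SO(5)$ the number is $2x_2$. That group has coefficient $1/2$ in the definition of the stable distributions, so the stable multiplier is $x_1+x_2$. Now let $M'=GL(1)\times SO(3)\times SO(3)$. Its dual group cuts the weight space of dimension $4$ into two planes. There are two elliptic endoscopic groups containing $M'$, one for each plane, with stable multipliers $x_++x_2$ and $x_-+x_2$. So the identity survives if transfer from $M'$ to $M$ preserves $x_2$ and carries $x_++x_-$ to $x_1$. We thus need each factor of the Plancherel measure to commute with transfer.

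The first section contains the definitions and the statement. In the second, we split Harish-Chandra's function into factors indexed by representations of the $L$-group. In the third, we prove that these factors, with their exact constants, commute with all twisted endoscopic transfers (Theorem 3.1). This is the main step, and its proof is global. The last section deduces Theorem 1.6 and treats the unramified case.

Several of the methods have earlier sources. Shahidi [Sh] separated the factors for generic representations by using smaller groups with the same Levi subgroup. Mui\'c and Savin [MS] and Choiy [Ch] compared Plancherel measures of certain inner forms through the global functional equation. The argument of Section 3, where a local defect is inserted into the trace formula, is modelled on the treatment of the map $\varepsilon_M$ in [AC], [A8] and [MW]. The count in 4.3 is a local form of Arthur's combinatorial identity [A7], which has a counterpart for real Plancherel densities in [A9].

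\section{Weighted orbital integrals and normalisations}

\subsection{The hypotheses}

The field $F$ is a finite extension of ${\mathbb Q}_p$, with residue field of order $q$. We use the notation of [II], and triples satisfy the conditions of [II] 1.1. A triple is called {\it quasi-split} if $G$ is quasi-split, the torsion is inner and ${\bf a}=1$. Haar measures are fixed, those on the spaces $\cA_\tM^\tG$ being chosen as in [II] 1.2 and 1.12. Auxiliary endoscopic data are unitary. Transfer to a datum that is not relevant is zero. We write $f_\tM$ for the constant term $f_{\tM,\omega}$.

Let $D_{temp}(\tM,\omega)$ be the span of the characters of the tempered $\omega$-representations $\tilde\sigma$ of $\tM(F)$ whose underlying representation $\sigma$ of $M(F)$ is irreducible.

Consider the torus
$$Z_\tM^\tG=Z(\hat M)^{\Gamma_F,\hat\theta}/Z(\hat G)^{\Gamma_F,\hat\theta}.$$
Its character group is a lattice in $\cA_\tM^\tG$, whose covolume we denote by $v_\tM^\tG$. Let $\hat\Sigma_\tM^\tG$ be the set of its non-trivial weights in the Lie algebra $\hg$ of $\hat G$. These are the non-zero projections of the coroots of $G$. Each weight space $\hg_\beta$ is a representation of ${}^LM$. For $\tP\in{\cal P}(\tM)$, let $\hat\Sigma(\tP)$ be the set of weights that are positive for $\tP$. Let ${\cal B}_\tM^\tG$ be the set of subsets $b\subset\hat\Sigma_\tM^\tG$ that are bases of $\cA_\tM^\tG$, and let $\covol(b)$ be the covolume of ${\mathbb Z}b$.

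\subsection{The local results that we use}

(1) Theorems 1.10 and 1.16 of [II], that is, Theorem 1.6 below for $\Phi=0$ ([MW], Chapters III and X, with [HD]).

(2) The trace Paley--Wiener theorem ([W2], Section 6). It identifies $I(\tM(F),\omega)$ with the space of linear forms on $D_{temp}(\tM,\omega)$ that are supported on finitely many Bernstein components and are trigonometric polynomials in $\lambda$ on each induced tempered family $(\tilde\tau_\lambda)^\tM$.

(3) Spectral transfer ([A5]; [MW], Chapter XI). For an endoscopic datum $\bM'$, the stable tempered virtual characters separate the elements of $SI(\bM')$, and their transfers belong to $D_{temp}(\tM,\omega)$.

(4) Transfer is an isomorphism from $I_{cusp}(\tM(F),\omega)$ onto $\bigoplus SI_{cusp}(\bM')^{Aut(\bM')}$, the sum being over the classes of elliptic relevant data ([MW], I.4.11--4.12).

The global results are recalled in 2.3, 3.3 and 3.4.

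\subsection{Harish-Chandra's function}

Let $P=MU$ be a parabolic subgroup of $G$. Choose root vectors over $\bar F$ with $[E_\alpha,E_{-\alpha}]=\check\alpha$. The product $\bigwedge(E_\alpha\wedge E_{-\alpha})$, over the roots in $U$, does not depend on the choices, so it is defined over $F$. With the measure on $F$ that gives volume $1$ to the integers, it defines a Haar measure on $U(F)\times\bar U(F)$. We use these measures in all Levi subgroups. For irreducible $\sigma$, we define as usual ([W1], IV.3)
$$\mu_{Q|P}(\sigma_\lambda)=\big(J_{P|Q}(\sigma_\lambda)J_{Q|P}(\sigma_\lambda)\big)^{-1},\qquad \mu^G=\mu_{\bar P|P},$$
where the $J_{Q|P}$ are the standard intertwining operators.

In 2.5 we construct a rational function $\mu_\beta(\sigma,s)=\mu(\sigma,\hg_\beta,s)$ of $q^{-s}$ for each $\beta\in\hat\Sigma_\tM^\tG$. These functions have the following properties, where $\lambda\in\cA^*_{\tM,{\mathbb C}}$.

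(1) $\mu_{Q|P}(\sigma_\lambda)=\prod_{\beta\in\hat\Sigma(\tP)\setminus\hat\Sigma(\tQ)}\mu_\beta(\sigma,\langle\lambda,\beta\rangle)$.

(2) $\mu_\beta(\sigma_\lambda,s)=\mu_\beta(\sigma,s+\langle\lambda,\beta\rangle)$ and $\mu_{-\beta}(\sigma,s)=\mu_\beta(\sigma,-s)$.

(3) If $\tR\subset\tM$ and $\sigma$ is a subquotient of the representation induced from $\tau$ on $R(F)$, then $\mu_\beta(\sigma,s)$ is the product of the $\mu_{\beta'}(\tau,s)$ over the $\beta'\in\hat\Sigma_\tR^\tG$ that project to $\beta$.

(4) If $\sigma$ is tempered, then $\mu_\beta(\sigma,s)\geq0$ for $s\in i{\mathbb R}$.

\subsection{Definition of the gauges}

Let ${\cal R}$ be the multiplicative group of non-zero rational functions of $q^{-s}$ that are non-negative on $i{\mathbb R}$ away from their poles. For $m\in{\cal R}$ and $y\in{\mathbb R}$, put $m_y(s)=m(s+iy)$. A {\it gauge} is a homomorphism $\Phi$ from ${\cal R}$ to the additive group ${\mathbb C}$ such that $y\mapsto\Phi(m_y)$ is smooth for every $m$.

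Fix $\tP\in{\cal P}(\tM)$. The weighted character used in [II] is
$$J_\tM^\tG(\tilde\sigma,f)=\tr\big(\cM_\tM(\sigma)\,{\rm Ind}_\tP^\tG(\tilde\sigma,f)\big),$$
where $\cM_\tM(\sigma)$ is attached to the $(\tG,\tM)$-family
$$\cM_\tQ(\sigma;\Lambda)=\mu_{Q|P}(\sigma)^{-1}\mu_{Q|P}(\sigma_{\Lambda/2})J_{Q|P}(\sigma)^{-1}J_{Q|P}(\sigma_\Lambda).$$
It is defined first in general position, then by continuity ([A6]; [W2], 2.7). For a gauge $\Phi$ and tempered $\sigma$, put $x_\beta(\sigma)=\Phi(\mu_\beta(\sigma,\cdot))$ and
$$c_\tQ(\sigma;\Lambda)=\exp\sum_{\beta\in\hat\Sigma(\tQ)}x_\beta(\sigma)\langle\Lambda,\beta\rangle.$$
We define $J_\tM^\tG(\tilde\sigma,\Phi,f)$ by replacing $\cM_\tQ$ with $c_\tQ\cM_\tQ$. By [A1], Corollary 6.5, and [A2], Lemma 7.1,
$$(1)\qquad J_\tM^\tG(\tilde\sigma,\Phi,f)=\sum_{\tL\in\cL(\tM)}c_\tM^\tL(\sigma)J_\tL^\tG(\tilde\sigma^\tL,f),$$
$$(2)\qquad c_\tM^\tL(\sigma)=\sum_{b\in{\cal B}_\tM^\tL}\covol(b)\prod_{\beta\in b}x_\beta(\sigma).$$

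\subsection{Normalised intertwining operators}

Every $m\in{\cal R}$ has a unique factorisation
$$m=A\,h\,h^*,\qquad h^*(s)=\overline{h(-\bar s)},$$
where $A>0$ and $h$ is rational in $q^{-s}$, has no zero or pole for ${\rm Re}\,s>0$, and tends to $1$ as ${\rm Re}\,s\to+\infty$. Indeed, the divisor of $m$ is symmetric under $s\mapsto-\bar s$ and even on $i{\mathbb R}$. One gives $h$ the part with ${\rm Re}\,s<0$ and half of the part on $i{\mathbb R}$. Both $A$ and $h$ are multiplicative in $m$. Put
$$r_m(s)=A^{s-1/2}h(s)^{-1},\qquad \Phi_L(m)=\frac14\,\frac{d}{ds}\log\big(r_m^2m\big)\Big|_{s=0}.$$
The function $r_m^2m=A^{2s}h^*/h$ has absolute value $1$ on $i{\mathbb R}$, hence no zero or pole there. So $\Phi_L$ is a gauge. If $m^-(s)=m(-s)$, then $h$ is replaced by $h^*(-s)$ and $A$ is unchanged. Hence
$$(1)\qquad r_m(s)r_{m^-}(-s)=m(s)^{-1},\qquad\Phi_L(m^-)=\Phi_L(m).$$

For tempered $\sigma$, let $r_\beta(\sigma,s)$ be the function $r_m$ for $m=\mu_\beta(\sigma,\cdot)$, and set
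$$R_{Q|P}(\sigma_\lambda)=J_{Q|P}(\sigma_\lambda)\prod_{\beta\in\hat\Sigma(\tP)\setminus\hat\Sigma(\tQ)}r_\beta(\sigma,\langle\lambda,\beta\rangle)^{-1}.$$
Relation (1) and the equality $|r_m|^2m=1$ on $i{\mathbb R}$ are the usual conditions for transitivity and unitarity. Apart from the factor $A^s$, this is the kind of construction used in [A4]. A change of the base point $\sigma$ multiplies $R_{Q|P}$ by a constant of absolute value $1$.

{\bf Remark.} Suppose that $\mu_\beta(\sigma,s)=|\gamma(s,\hg_\beta\circ\varphi,\psi)|^2$ on $i{\mathbb R}$, for a tempered parameter $\varphi$ and an unramified additive character $\psi$, as Langlands predicts. Write $L(s)$ and $\epsilon(s)=wq^{a(1/2-s)}$ for the local factors. Uniqueness of the factorisation gives $A=q^a$ and $h(s)=L(1+s)/L(s)$. Thus
$$r_\beta(\sigma,s)=w\,\frac{L(s)}{\epsilon(s)L(1+s)},$$
which is Langlands' factor up to the root number $w$.

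\ass{Lemma}{The weighted character attached to the family $R_{Q|P}(\sigma)^{-1}R_{Q|P}(\sigma_\Lambda)$ is $J_\tM^\tG(\tilde\sigma,\Phi_L,f)$.}

Proof. We may assume that $\sigma$ is in general position. By 1.3(1), the family is the product of $\cM_\tQ(\sigma;\Lambda)$ and of
$$e_\tQ(\Lambda)=\prod_{\beta\in\hat\Sigma(\tP)\setminus\hat\Sigma(\tQ)}e_\beta(\langle\Lambda,\beta\rangle),\qquad e_\beta(s)=\frac{r_\beta(\sigma,0)\mu_\beta(\sigma,0)}{r_\beta(\sigma,s)\mu_\beta(\sigma,s/2)}.$$
We have $e_\beta(0)=1$ and $e'_\beta(0)=-2x_\beta(\sigma)$, where $x_\beta$ is formed with $\Phi_L$. By [A2], Lemma 7.1, $e_\tM^\tL$ is the sum of $\covol(b)\prod_{\beta\in b}2x_\beta(\sigma)$ over the $b\in{\cal B}_\tM^\tL$ contained in $\hat\Sigma(\tP)$. Since $x_{-\beta}=x_\beta$ by (1), this is $c_\tM^\tL(\sigma)$. So the weighted character is given by 1.4(1). $\square$

\subsection{The main theorem}

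We repeat the definitions of [II] with the new weighted characters. The Fourier coefficients of $\lambda\mapsto J_\tM^\tG(\tilde\sigma_\lambda,\Phi,f)$ define an element $\phi^\Phi_\tM(f)$ of $I_{ac}(\tM(F),\omega)$. For $\bg\in D_{g\acute eom}(\tM(F),\omega)$, the equivariant integrals are defined recursively by
$$(1)\qquad J_\tM^\tG(\bg,f)=\sum_{\tL\in\cL(\tM)}I_\tM^\tL(\bg,\Phi,\phi^\Phi_\tL(f)).$$
The left side is the weighted orbital integral of [II] 1.5, which does not depend on $\Phi$.

Suppose that the triple is quasi-split and that $B$ is a system of functions as in [II] 1.9. The variant $I_\tM^\tG(\bg,B,\Phi,f)$ is defined by the limit in [II] 1.9(4). For stable $\bd$, we put
$$(2)\qquad S_\tM^\tG(\bd,B,\Phi,f)=I_\tM^\tG(\bd,B,\Phi,f)-\sum_{z\in Z_\tM^\tG,\,z\neq1}i_\tM(\tG,\tG'(z))S_\bM^{\bG'(z)}(\bd,B,\Phi,f^{\bG'(z)}).$$
It will be shown in 4.2 and 4.4 that these definitions make sense.

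\ass{Theorem}{Let $\Phi$ be any gauge, $(G,\tG,{\bf a})$ any triple over $F$, and $\tM$ a Levi space of $\tG$.

(i) If the triple is quasi-split, then $f\mapsto S_\tM^\tG(\bd,B,\Phi,f)$ is stable, for every $B$ and every $\bd\in D^{st}_{g\acute eom}(\tM(F))$.

(ii) Let $\bM'=(M',\cM',\tilde\zeta)$ be an elliptic relevant endoscopic datum of $\tM$. For all $\bd\in D^{st}_{g\acute eom}(\bM')$ and $f\in I(\tG(F),\omega)$,
$$I_\tM^\tG({\rm transfer}(\bd),\Phi,f)=\sum_{\tilde s\in\tilde\zeta Z_\tM^\tG}i_{\tM'}(\tG,\tG'(\tilde s))S_{\bM'}^{\bG'(\tilde s)}(\bd,B^\tG,\Phi,f^{\bG'(\tilde s)}).$$

(iii) If the triple is quasi-split, the same identity holds with an arbitrary system $B$ on the left and the systems deduced from $B$ on the right.

In particular, these assertions hold for the distributions defined by the normalised operators of 1.5.}

Every $\bg$ is a sum of transfers (see [II] 1.15). So (ii) says that $I_\tM^{\tG,{\cal E}}(\bg,\Phi,f)$ is well defined and equal to $I_\tM^\tG(\bg,\Phi,f)$.

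{\bf Warning.} The normalising factors cannot be chosen independently on the different groups. Let $G=GL(2,D)$, with $D$ the quaternion division algebra, and let $M$ be its minimal Levi subgroup. Multiplying $r_{\pm\beta}(\sigma,s)$ by $q^{2s}$ preserves transitivity and unitarity. It adds to $I_M^G$ a non-zero multiple of the ordinary orbital integral. If this is done for $G$ and not for $GL(4)$, then (ii) fails.

\section{The factors of the Plancherel measure}

\subsection{Parabolic data}

Let $k$ be a local field of characteristic zero or a number field, and let $M$ be a connected reductive group over $k$. A {\it parabolic datum} $x$ for $M$ consists of:

$\bullet$ a simply connected semisimple group $H$ over $k$ and a parabolic subgroup $NU$ of $H$, with Levi component $N$;

$\bullet$ a homomorphism $\iota:N\to M$ that induces an isomorphism of adjoint groups;

$\bullet$ a continuous cocycle $\chi:W_k\to Z(\hat N)$, also viewed as a character;

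$\bullet$ an element $\nu\in X^*(N)^{\Gamma_k}\otimes{\mathbb Q}$ that is strictly dominant for $NU$.

The element $\nu$ defines a grading $\hh=\bigoplus_{t\in{\mathbb Q}}\hh_t$. The group ${}^LM$ acts on each $\hh_t$ through $(m,w)\mapsto(\hat\iota(m)\chi(w),w)$. For $t>0$, we call this representation $\rho_t(x)$. If $M$ is a Levi subgroup of $G$, the data with $H=G_{SC}$, $N=M_{sc}$ and $\chi=1$ are called {\it tautological}. Recall that $N_{der}$ is simply connected and that $N/N_{der}$ and $Z(N)/Z(H)$ are induced tori.

Suppose that $k$ is $p$-adic or complex; in the second case, fix a Haar measure on ${\mathbb C}$ and proceed as in 1.3. For an irreducible representation $\sigma$ of $M(k)$, choose an irreducible constituent $\sigma_0$ of $\sigma\circ\iota$ and put
$$\mu(\sigma,x,s)=\mu^H(\sigma_0\otimes\chi|\nu|^s).$$
The possible $\sigma_0$ are conjugate under $N_{AD}(k)$. Since $Z(N)/Z(H)$ is induced, they are conjugate under $(N/Z(H))(k)$, which acts on $H$. So the choice does not matter. For a tautological datum we obtain $\mu^G(\sigma\otimes|\nu|^s)$. We extend $\rho_t$ additively, and $\mu$ multiplicatively, to formal ${\mathbb Z}$-linear combinations $y$ of data.

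Let $R$ be a Levi subgroup of $M$. Each reduced root in $U$ of the split centre of $\iota^{-1}(R)$ defines a Levi subgroup of $H$. Its derived group, with the restrictions of $\iota$, $\chi$ and $\nu$, is a datum for $R$. Let $x_R$ be the sum of these data. Harish-Chandra's product formula ([W1], IV.3 in the $p$-adic case) gives:

(1) $\rho_t(x_R)$ is the restriction of $\rho_t(x)$ to ${}^LR$, and $\mu(\sigma,x,s)=\mu(\tau,x_R,s)$ if $\sigma$ is a subquotient of the representation induced from $\tau$.

This reduces the next two assertions to Silberger's formula for supercuspidal representations of maximal Levi subgroups ([Si], 1.6), and to $SL(2,{\mathbb C})$.

(2) If $k$ is $p$-adic, then $\mu(\sigma,x,s)$ is rational in $q^{-s/e}$ for some integer $e\geq1$, and tends to a positive real number as ${\rm Re}\,s\to+\infty$.

(3) If $k={\mathbb C}$, it is a polynomial in $s$ with leading term $\prod_t(c_0t^2s^2)^{\dim\rho_t(x)}$, where $c_0\neq0$ is an absolute constant.

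\subsection{Two constructions of data}

Let $(M,\tM,{\bf a})$ be a triple over $k$. We call a datum $x$ {\it adapted} in two cases:

$\bullet$ the triple is quasi-split and $x$ is arbitrary;

$\bullet$ $\tM$ is a Levi space in a triple $(G,\tG,{\bf a})$, and $x$ is tautological with $\nu\in\cA_\tM^*$.

\ass{Lemma}{Let $x$ be a datum for $M$ and let $t\in{\mathbb Q}_{>0}$.

(i) There is a datum $x^{(t)}$ for $M$ such that $\rho_{t'}(x^{(t)})$ is $\rho_{t'}(x)$ for $t'\in t{\mathbb Z}$ and is zero otherwise.

(ii) Suppose that $x$ is adapted. Let $(M',\cM',\tilde\zeta)$ be an endoscopic datum of $\tM$, with auxiliary data $M'_1$, $C_1$, $\hat\xi_1$. Then the restriction of $\rho_t(x)$ to $\cM'$ is a direct sum of representations $\rho_t(x')\circ\hat\xi_1$, where the $x'$ are data for $M'_1$.

Over a number field, the new data are unramified wherever the given ones are.}

Proof. We begin with (ii). The element $\tilde\zeta$ acts semisimply on $\hh$ and preserves the grading. After modifying it by an element of $Z(\hat N)$, we may assume that it commutes with $\cM'$ on $\hh$. Indeed, the commutator is a cocycle with values in $Z(\hat N)$ that is locally a coboundary. It is a coboundary because $Z(\hat N)$ is dual to an induced torus.

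Let $\hh_{t,a}$ be the eigenspace of $\tilde\zeta$ in $\hh_t$ for the eigenvalue $a$. It suffices to treat $\hh_{t,a}$. The algebra
$$\mathfrak e=\bigoplus_{n\in{\mathbb Z}}\hh_{nt,a^n}$$
is the fixed algebra of a semisimple automorphism of $\bigoplus_n\hh_{nt}$, so it is reductive. It contains the element defining the grading, so its centre has degree $0$. Let $\hat H'$ be its adjoint group and $\hat N'$ the Levi subgroup of degree $0$. The map $\hat M'\to\hat N'$ identifies the adjoint groups. Extend the pinning of $\hat M'$ to a pinning of $\hat H'$ for which $\mathfrak e_{\geq0}$ is standard. The action of $\cM'$ then defines an $L$-group ${}^LH'$ and an $L$-homomorphism $\cM'\to{}^LN'$. We take $H'$ quasi-split and obtain by duality a homomorphism $N'\to M'$.

This homomorphism lifts to $\iota':N'\to M'_1$, because $N'_{der}$ is simply connected and an extension of an induced torus by an induced torus splits. The two $L$-homomorphisms $\cM'\to{}^LN'$, the given one and ${}^L\iota'\circ\hat\xi_1$, agree on $\hat M'$. So they differ by a cocycle $\chi'$ with values in $Z(\hat N')$. Together with the grading, this gives $x'$.

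For (i), apply the same construction to $\mathfrak e=\bigoplus_n\hh_{nt}$ with the action of ${}^LN$. This gives a datum $(H',N',\dots)$ for the quasi-split form $N^*$ of $N$. The group $H$ is obtained from its quasi-split form by a cocycle with values in $N^*/Z(H^*)$. The roots of $H'$ are roots of $H^*$, so $N^*/Z(H^*)$ maps to $N'/Z(H')$, compatibly with the common adjoint group. Twisting $H'$ by the image of the cocycle gives a datum for $N$. We compose it with $\iota$ and $\chi$. The last assertion is clear from the constructions. $\square$

\subsection{The functional equation}

Let $k$ be a totally imaginary number field. Let $V$ be a finite set of places containing the archimedean ones, and let $V_f$ be its set of finite places. Consider a group $M$ over $k$, a combination $y$ of data for $M$, and an irreducible automorphic representation $\Pi$ of $M({\mathbb A})$, all unramified outside $V$. Let $c_v$ be the Satake parameter of $\Pi_v$.

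\ass{Lemma}{For fixed $k$ and $V$, the function $\prod_{v\in V_f}\mu(\Pi_v,y,s)$ depends only on the eigenvalues of the $c_v$, $v\notin V$, in the virtual representations $\rho_t(y)$, counted with their multiplicities in ${\mathbb Z}$. It does not otherwise depend on $M$, $y$ or $\Pi$.}

Proof. For ${\rm Re}\,s\gg0$, put
$$Q(s)=\prod_{t>0}\frac{L^V(ts,\Pi,\rho_t(y))}{L^V(1+ts,\Pi,\rho_t(y))},$$
and define $Q^\vee$ with the dual representations. We claim that $Q$ and $Q^\vee$ are meromorphic and that
$$(1)\qquad \prod_{v\in V}\mu(\Pi_v,y,s)=c_k^{\sum_t\dim\rho_t(y)}\,Q(s)Q^\vee(-s),$$
with $c_k>0$ depending only on $k$.

By multiplicativity and 2.1(1), we may assume that $y$ is a single datum and that $\Pi$ is cuspidal. Pull back the forms of $\Pi$ by $\iota$, and let $\Pi_0$ be an irreducible summand of the resulting non-zero cuspidal space on $N({\mathbb A})$. Its local components are constituents of the $\Pi_v\circ\iota$. For $v\notin V$, they are subquotients of unramified principal series. By 2.1(1) and the formula of Gindikin and Karpelevich, $\mu(\Pi_v,y,s)^{-1}$ is then the Euler factor at $v$ of $Q(s)Q^\vee(-s)$. So we may enlarge $V$ and assume that $\Pi_0$ is spherical outside $V$.

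Now consider the two global intertwining operators between $NU$ and $N\bar U$ for $\Pi_0\otimes\chi|\nu|^s$. They are meromorphic, and they are inverse to each other for the Tamagawa measures ([L]). This is (1), the constant accounting for the ratio between the Tamagawa measure and the product of our local measures.

Suppose that two triples $(M,y,\Pi)$ give the same eigenvalues. By (1) and 2.1(3), the quotient of the two products over $V_f$ is a rational function of $s$ that tends to $1$ at infinity. By 2.1(2), it approaches its limit exponentially fast as $s\to+\infty$. So it is $1$. $\square$

\subsection{Passage to a number field}

Let $F^a$ be the algebraic closure of ${\mathbb Q}$ in $F$. It is henselian with completion $F$, and has the same Galois group. Reductive groups, twisted spaces, their parabolic and Levi subgroups, and homomorphisms such as $\iota$ descend from $F$ to $F^a$. The $F^a$-points of a smooth variety are dense in its $F$-points.

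Suppose given finitely many such objects over $F^a$, possibly with some rational points and subtori. Suppose also given a complex diagonalisable group $Y$ with a finite action of $\Gamma_F$, and a continuous cocycle $\eta:W_F\to Y$.

\ass{Lemma}{There exist a totally imaginary number field $k$, places $u_1,\dots,u_d$ of $k$ with $d\geq3$, a finite Galois extension $k'/k$, a finite set $V$ of places containing the $u_i$ and the archimedean places, and versions over $k$ of the objects and of $\eta$, with the following properties.

(i) At each $u_i$, the completion is $F$ and we recover the given objects and cocycle.

(ii) $\Gamma_k$ acts on $Y$ and on the root data through $\Gal(k'/k)$, which is the decomposition group at each $u_i$. The graph in $Y\rtimes\Gal(k'/k)$ of the global cocycle lies in the Zariski closure of the graph of the local one.

(iii) At the other places of $V_f$, all the groups and tori are split and $\eta$ is unramified.

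(iv) Outside $V$, the objects have good reduction, $\eta$ is unramified, and the hypothesis (Hyp) of [MW] I.6.1 holds.}

Proof. Choose a finite Galois extension $E/F$ that splits the groups and acts trivially on $Y$. Take it so large that $\eta$ is trivial on the inertia group of $E$ and that the Zariski closure $Y_0$ of $\eta(W_E)$ is connected. Then $Y_0\subset Y^{\Gamma_F}$, and $\eta(w)=|w|^X$ on $W_E$ for some $X\in{\rm Lie}\,Y_0$. Hence $\eta(w)=\eta_0(w)|w|^X$ on $W_F$, where $\eta_0$ is a cocycle of $\Gal(E/F)$.

The objects and $E$ descend to a number field $k_0\subset F^a$. For $k_0$ large enough, it has completion $F$ at a place $u$, and the groups split over a Galois extension $E_0$ with $E_0\otimes_{k_0}F=E$. The formula $\eta_0(w)|w|^X$ defines a cocycle of $W_{k_0}$, and (ii) holds over $k_0$.

Let $S$ be a finite set of places of $k_0$, containing $u$ and the archimedean places, outside which (iv) holds. At each finite $v\in S\setminus\{u\}$, choose a finite extension $E_v$ of $k_{0,v}$ over which (iii) holds. Let $d\geq3$ be even and divisible by all their degrees. By weak approximation and Krasner's lemma, there is an extension $k/k_0$ of degree $d$ with prescribed completions at finitely many places. We ask that $k$ be totally imaginary, that $u$ split completely, and that all completions above such a $v$ be $E_v$.

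The hypothesis (Hyp) is a lower bound for the residual characteristic in terms of the absolute ramification index. Since $d$ is fixed, only finitely many places outside $S$ could lose it in $k$. We ask that these split as well. Finally we take $k'=E_0k$, and for $V$ the places above $S$. $\square$

\subsection{Definition of the factors}

We return to $F$. Let $\sigma$ be an irreducible representation of $M(F)$ and put $C=Z(M)^0$. Choose a cocycle $\eta_\sigma:W_F\to\hat C$ parametrising the central character of $\sigma$ on $C(F)$. Let $\cM_\sigma\subset{}^LM$ be the inverse image of its graph under ${}^LM\to{}^LC$.

\ass{Proposition}{Let $y$ be a combination of data for $M$. If the virtual character of $\rho_t(y)$ vanishes on $\cM_\sigma$ for every $t$, then $\mu(\sigma,y,s)=1$.}

Proof. Suppose that $\sigma$ has supercuspidal support $(R,\tau)$. We can choose $\eta_\tau$ above $\eta_\sigma$, and the group attached to $\tau$ is then contained in $\cM_\sigma$. By 2.1(1), we may therefore assume that $\sigma$ is supercuspidal.

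Apply Lemma 2.4, taking for $\eta$ the family formed by $\eta_\sigma$ and the cocycles $\chi$ occurring in $y$. Since $\hat M\to\hat C$ is an open map, the hypothesis is a Zariski closed condition on the points of the graph of $\eta$. So it also holds for the global analogue of $\cM_\sigma$.

There is a cuspidal automorphic representation $\Pi$ with central character $\eta_\sigma$ on $C({\mathbb A})$, equal to $\sigma$ at every $u_i$ and spherical at all other finite places. This is the usual argument with Poincar\'e series ([He], Appendice 1). Take a function with this central character that is a coefficient of $\sigma$ at the $u_i$, is right $K_v$-invariant with support $C(k_v)K_v$ at the other finite places, and has value $1$ at the identity. If its archimedean support is small enough modulo $C$, its Poincar\'e series has value $1$ at the identity. This series is cuspidal, and we take for $\Pi$ any component on which it has a non-zero projection.

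The Satake parameters of $\Pi$ can be taken in the global group $\cM_\sigma$, so their eigenvalues in each $\rho_t(y)$ cancel. Apply Lemma 2.3 with $V_f=\{u_1,\dots,u_d\}$, comparing $y$ with $0$. It gives $\mu(\sigma,y,s)^d=1$. By 2.1(2), $\mu(\sigma,y,s)=1$. $\square$

\bigskip

Let $\Par(M)$ be the group of virtual representations of ${}^LM$ generated by the $\rho_t(x)$. Every $\rho\in\Par(M)$ has a {\it presentation}, that is, a combination $y$ with $\rho_1(y)=\rho$ and $\rho_t(y)=0$ for $t\neq1$. For $\rho=\rho_t(x)$, rescale $\nu$ so that $t=1$, and take $y=\sum_{j\geq1}\text{M\"ob}(j)\,x^{(j)}$. The data $x^{(j)}$ with $j$ large have no positive part and are omitted. We put
$$\mu(\sigma,\rho,s)=\mu(\sigma,y,s).$$
By the proposition, this depends only on the restriction of $\rho$ to $\cM_\sigma$. It is multiplicative in $\rho$, and
$$(1)\qquad\mu(\sigma,x,s)=\prod_{t>0}\mu(\sigma,\rho_t(x),ts).$$

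We can twist the cocycles in a presentation, or replace each pair $(U,\nu)$ by $(\bar U,-\nu)$. This gives
$$(2)\qquad\mu(\sigma,\rho\otimes|\cdot|^{s_0},s)=\mu(\sigma,\rho,s+s_0),\qquad\mu(\sigma,\rho^\vee,s)=\mu(\sigma,\rho,-s),$$
$$(3)\qquad\mu(\sigma\otimes\chi,\rho,s)=\mu(\sigma,\rho^\chi,s).$$
Here $\chi$ is a cocycle with values in $Z(\hat M)$ and $\rho^\chi(m,w)=\rho(m\chi(w),w)$. By (2), $\mu(\sigma,\rho,s)$ is rational in $q^{-s}$. By 2.1(1),

(4) $\mu(\sigma,\rho,s)=\mu(\tau,\rho|_{{}^LR},s)$ if $\sigma$ is a subquotient of the representation induced from $\tau$.

Each $\hg_\beta$ is a graded piece of an adapted tautological datum: take $\nu\in\cA_\tM^*$ generic and positive on $\beta$. This defines $\mu_\beta$. Properties 1.3(1)--(3) follow from (1)--(4). Property 1.3(4) holds because the cocycles in the above presentation of $\hg_\beta$ have finite image, and $\mu^H$ is non-negative on tempered representations.

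By 2.1(2), we can write, for ${\rm Re}\,s\gg0$,
$$\log\mu(\sigma,\rho,s)=\sum_{n\geq0}\ell_n(\sigma,\rho)\,q^{-ns},\qquad\ell_0(\sigma,\rho)\in{\mathbb R}.$$
By (4), $\ell_n(\sigma,\rho)$ depends only on the supercuspidal support. The graded pieces of the data in $x_R$ are isotypic under $Z(\hat R)^{\Gamma_F,0}$. So, by (2) and (3), $\ell_n(\tau_\lambda,\rho)$ is a finite sum of exponentials in $\lambda$. Hence:

(5) the function $\sigma\mapsto\ell_n(\sigma,\rho)$ is an element $\ell_n(\rho)$ of the Bernstein centre of $M(F)$.

It acts by convolution on $I(\tM(F),\omega)$, multiplying $\tr\tilde\sigma(f)$ by $\ell_n(\sigma,\rho)$. This action commutes with constant terms.

Call $\rho$ {\it adapted} if it is a combination of $\rho_t(x)$ with $x$ adapted. Its restrictions to Levi spaces are again adapted. Let $\bM'$ be an endoscopic datum. By Lemma 2.2, $\rho|_{\cM'}=\rho'\circ\hat\xi_1$ for some $\rho'\in\Par(M'_1)$. Let $\sigma'$ be an irreducible representation of $M'_1(F)$ on which $C_1(F)$ acts by the character $\lambda_1$ of the auxiliary data. We put
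$$\mu(\sigma',\rho,s)=\mu(\sigma',\rho',s).$$
We can arrange that $\cM_{\sigma'}\subset\hat\xi_1(\cM')$, so the choice of $\rho'$ does not matter. Moreover:

(6) this definition is compatible with changes of auxiliary data and with $Aut(\bM')$.

Indeed, two sets of auxiliary data are glued by a character of their fibre product, whose parameter is the quotient of the two embeddings of $\cM'$. Parabolic data lift to the fibre product as in 2.2, and (3) and the proposition apply there. An element $g\in Aut(\bM')\subset\hat M$ acts by such a change of auxiliary data, and $\rho\circ ad_g\simeq\rho$.

\section{Plancherel measures and endoscopy}

\subsection{The statement}

\ass{Theorem}{Let $(M,\tM,{\bf a})$ be a triple over $F$, let $\rho\in\Par(M)$ be adapted, and let $n\geq0$.

(i) If the triple is quasi-split, then $\ell_n(\rho)$ induces an endomorphism of $SI(\tM(F))$.

(ii) For every endoscopic datum $\bM'$ and every $f\in I(\tM(F),\omega)$,
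$$(\ell_n(\rho)f)^{\bM'}=\ell_n(\rho)f^{\bM'}.$$}

The right side of (ii) is defined by (i) for $\tM'_1$ and by 2.5(6). We argue by induction on $\dim M_{SC}$, for all $F$ at once. In each dimension we treat the quasi-split triples first. We may assume that $\rho=\rho_t(x)$ for one adapted datum $x$.

Suppose that $M$ is a torus. Then (i) is empty. A character $\sigma'$ of $M'_1(F)$ extending $\lambda_1$ has a parameter $\hat\xi_1\circ\varphi$, with $\varphi:W_F\to\cM'$. Let $\sigma$ be the character of $M(F)$ with parameter $\varphi$. By the definition of transfer factors for tori,
$$\Delta_1(m_1\delta_1,m\gamma)=\sigma'(m_1)^{-1}\sigma(m)\Delta_1(\delta_1,\gamma)$$
whenever $m_1$ and $m$ have the same image in $M'$. So an extension $\tilde\sigma'$ transfers to a multiple of an extension $\tilde\sigma$, and we must show that $\mu(\sigma,\rho,s)=\mu(\sigma',\rho',s)$. Data for $M$ and for $M'_1$ are data for the torus $M\times M'_1$. The equality is therefore Proposition 2.5 for this torus, the character $\sigma\otimes\sigma'$, and the difference of presentations of $\rho$ and $\rho'$.

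From now on, $M$ is not a torus.

\subsection{The defect is cuspidal}

Write $\ell=\ell_n(\rho)$. By induction, the corresponding operator $\ell'$ on $SI(\bM')$ is defined, except when the triple is quasi-split and $\bM'=\bM$. In that case we choose a linear section $j$ of $I(\tM(F))\to SI(\tM(F))$ and put $\ell'g=(\ell\,jg)^\bM$. In all cases $\ell'$ commutes with constant terms on proper Levi spaces, since (i) is known for these. Consider
$$g_{\bM'}=\ell'f^{\bM'}-(\ell f)^{\bM'}.$$

If $\bM'$ is not elliptic, transfer factors through a proper Levi space of $\tM$, and $g_{\bM'}=0$ by induction. Suppose that $\bM'$ is elliptic and let $R'$ be a proper Levi subgroup of $M'$. If $R'$ is not relevant, the constant terms on $R'$ of both summands vanish. If it is relevant, it is an endoscopic datum of a proper Levi space $\tR$, and the constant term of $g_{\bM'}$ vanishes by induction applied to $f_\tR$. So $g_{\bM'}$ is cuspidal. It is invariant under $Aut(\bM')$ by 2.5(6).

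By 1.2(4), there is thus a linear map
$$D:I(\tM(F),\omega)\to I_{cusp}(\tM(F),\omega)$$
such that
$$(1)\qquad(Df)^{\bM'}=\ell'f^{\bM'}-(\ell f)^{\bM'}\quad\text{for every }\bM'.$$
The theorem is equivalent to $D=0$.

\subsection{A global identity}

Suppose that the triple and $x$ are given over a totally imaginary field $k$. If we are treating the quasi-split case, suppose that the global triple is quasi-split. Let $V$ be a finite set of places that contains the set $V_{ram}$ of [MW] VI.1.1, and outside which $x$ is unramified. Test functions on $\tM(k_V)$ are $K$-finite at infinity.

For $v\in V_f$, let $\ell_v$ be the coefficient of $q^{-ns}$ in the Dirichlet series $\log\mu(\cdot,\rho,s)$ at $v$. It is $\ell_{n_v}(\rho)$ if $q^n=q_v^{n_v}$ for an integer $n_v$, and $0$ otherwise. Paragraph 3.2 gives operators $\ell'_v$ and $D_v$. Let $\ell_V$, $\ell'_V$ and $D_V$ be the sums over $v\in V_f$, each term acting on its own tensor factor.

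Let $c$ denote an infinitesimal character together with a family of Satake parameters $(c_v)_{v\notin V}$. Let $I_c$ be the corresponding component of the discrete part of the trace formula. We allow all twists by $i\cA_\tM^*$. The form $I_c$ is a combination of twisted characters of the $V$-components of automorphic representations with these parameters. The stabilisation theorem ([MW], Chapter X; see formula (2) of its introduction) states that
$$(1)\qquad I_c(f)=\sum_{\bM'}i(\tM,\bM')\sum_{c'\mapsto c}S^{\bM'}_{c'}(f^{\bM'}).$$
Here $\bM'$ runs over the finitely many elliptic data unramified outside $V$, and the forms $S^{\bM'}_{c'}$ are stable. For a quasi-split triple, (1) is the recursive definition of $S^\bM_c$.

\ass{Lemma}{Let $f\in I(\tM(k_V),\omega)$. In the quasi-split case, suppose that $f^\bM=0$. Then $I_c(D_Vf)=0$ for every $c$.}

Proof. By Lemma 2.3, there is a number $\Lambda(c)$, depending only on the eigenvalues of the $\rho(c_v)$, such that
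$$I_c(\ell_Vf)=\Lambda(c)I_c(f).$$
We take $\Lambda(c)=0$ if these eigenvalues come from no triple $(M,y,\Pi)$ as in 2.3. By Lemma 2.2, the same formula holds, with the same function of the eigenvalues, on the auxiliary endoscopic spaces, on their own endoscopic spaces, and so on.

Consider a quasi-split triple for which Theorem 3.1 is already known. Solving (1) for its principal term, we see by induction that its stable forms satisfy the same formula. Hence
$$S^{\bM'}_{c'}(\ell'_Vf^{\bM'})=\Lambda(c)S^{\bM'}_{c'}(f^{\bM'})$$
for every term of (1), except possibly for $\bM'=\bM$ in the quasi-split case. For that term both sides vanish, as $f^\bM=0$. Now apply (1) to $D_Vf$ and use 3.2(1). We obtain
$$I_c(D_Vf)=\Lambda(c)I_c(f)-I_c(\ell_Vf)=0.\qquad\square$$

Suppose in addition that $f=\bigotimes f_v$, and that at two finite places $u_1,u_2$ it is supported on strongly regular elliptic elements. Each summand of $D_Vf$ is then cuspidal at both places and has strongly regular elliptic support at one of them at least. For such functions the invariant trace formula takes its simple form ([A3], II, Section 7; [MW], Chapters VI and X). The spectral side reduces to the discrete part, and the geometric side to the strongly regular elliptic classes. By the lemma, the sum over these classes vanishes on $D_Vf\otimes{\bf 1}_{\tilde K^V}$.

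Fix $f$ at the finite places. The contributions of the different stable classes are distributions in $f_\infty$, whose supports are disjoint and form a locally finite family. Since $K$-finite functions are dense, we conclude:

(2) the contribution of each strongly regular elliptic stable class vanishes on $D_Vf\otimes{\bf 1}_{\tilde K^V}$.

\subsection{The contribution of one stable class}

We recall the pre-stabilisation of [KS], 6.4 and Appendix A. Let $\gamma\in\tM(k)$ be strongly regular and elliptic. Let $T$ be the centraliser of $M_\gamma$ in $M$, and put $\theta=ad_\gamma$. Consider
$$\mathfrak K=H^1\big(W_k,\ \hat T/\hat T^{\hat\theta,0}\xrightarrow{1-\hat\theta}\hat T/Z(\hat M)\big)$$
and its local analogues $\mathfrak K_v$. An element of the stable class of $\gamma$ in $\tM(k_v)$ has an invariant in $H^1(k_v,T_{sc}\to(1-\theta)T)$. The character group of this group is the quotient of $\mathfrak K_v$ by the image of $(\hat T/Z(\hat M))^{\Gamma_v,0}$. That image is trivial if $\gamma$ is elliptic at $v$. We say that two classes {\it agree at $v$} if they give the same character.

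There is a natural map $\mathfrak K_v\to H^1(W_{k_v},Z(\hat M))$. For $\kappa$ above ${\bf a}$, integration over the stable class against $\kappa$ defines a non-zero linear form $O^\kappa$ on $I(\tM(k_v),\omega)$. We use two facts.

(1) For finite $v$, the forms $O^\kappa$ attached to the distinct characters above ${\bf a}$ are a basis of the span of the $\omega$-orbital integrals in the stable class.

(2) Suppose that $\gamma$ and its stable class have good reduction outside $V$. Then their contribution for $h\otimes{\bf 1}_{\tilde K^V}$ is a non-zero constant times $\sum_\kappa\prod_{v\in V}O^\kappa(h_v)$. The sum is over the finite set $\mathfrak K({\bf a},V)$ of those $\kappa\in\mathfrak K$ that lie above ${\bf a}$ at every place and are unramified outside $V$.

\ass{Lemma}{Let $k'/k$ be a finite Galois extension splitting $T$. Let $u$ be a place with decomposition group $\Gal(k'/k)$, at which $\gamma$ is elliptic. If two elements of $\mathfrak K$ agree at $u$ and at almost all places that split completely in $k'$, they are equal.}

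Proof. Represent their quotient by a hypercocycle $(\eta,\zeta)$, with $\eta:W_k\to\hat T/\hat T^{\hat\theta,0}$. The restriction of $\eta$ to $W_{k'}$ is a family of Hecke characters. It is trivial at a set of places of $k'$ of density one, so it is trivial. Thus $(\eta,\zeta)$ is inflated from $\Gal(k'/k)$. It is a coboundary on $W_{k_u}$, which maps onto that group. So it is a coboundary. $\square$

\subsection{Proof of Theorem 3.1}

We return to the local triple and descend it to $F^a$. Since $Df$ is cuspidal, it suffices by density and 3.4(1) to prove that $O^{\kappa_0}(Df)=0$, for each strongly regular elliptic $\gamma\in\tM(F^a)$ and each local class $\kappa_0$ above ${\bf a}$.

Represent $\kappa_0$ by $(\eta,\zeta)$, with $\zeta$ lifted to $\hat T$. Its image is a cocycle $a$ with values in $Z(\hat M)$, given by $(1-\hat\theta)\eta$ and the coboundary of $\zeta$. We choose the lift so that $a=1$ in the quasi-split case, and so that $a$ has values in $Z(\hat G)$ in the other case.

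Apply Lemma 2.4 to the following objects: the triple, its ambient triple if it is not quasi-split, a Borel subgroup if it is, the datum $x$, the element $\gamma$ and the torus $T$. Take the cocycle $(\eta,a,\chi)$. The relation between $\eta$, $\zeta$ and $a$ is algebraic, so it holds globally. We obtain a global triple as in 3.3, and a class in $\mathfrak K({\bf a},V)$ that is $\kappa_0$ at every $u_i$. We again call it $\kappa_0$. The global character $\omega$ is unitary, since the absolute value of $a_0|w|^X$ can be read at $u_1$.

By Lemma 3.4, there is a finite set $W$ of places outside $V$, split in $k'$, such that:

(1) an element of $\mathfrak K({\bf a},V)$ that agrees with $\kappa_0$ on $W$, and at $u_1$ or $u_2$, is $\kappa_0$.

Write $O$ for the form $O^{\kappa_0}$ over $F$. Choose $e\in I(\tM(F),\omega)$, supported on strongly regular elliptic elements, with $O(e)=1$ and $O^\kappa(e)=0$ for the other local classes $\kappa$. If the triple is quasi-split and $\kappa_0\neq1$, we can also arrange that $e^\bM=0$. For this, take orbital integrals proportional to $\kappa_0^{-1}$ on corresponding small neighbourhoods of the conjugacy classes in the stable class, and zero elsewhere.

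We apply 3.3(2) with $V\cup W$ in place of $V$, and with the following functions:

$\bullet$ at $u_i$, a function $f_i$, with $f_1=f_2=e$; in the quasi-split case we require that $f_i^\bM=0$ for some $i$;

$\bullet$ at $w\in W$, a function on which $O^{\kappa_0}$ is $1$ and the forms attached to the other characters vanish;

$\bullet$ at the remaining places of $V$, functions on which $O^{\kappa_0}$ does not vanish.

Let $v$ be a finite place of $V\cup W$ other than the $u_i$. Then $T$ is split at $v$. Since $M$ is not a torus, $\gamma$ is not elliptic at $v$, and the term containing $D_v$ contributes nothing.

In each remaining term, one of $f_1$ and $f_2$ is unchanged. A class $\kappa$ that contributes therefore agrees with $\kappa_0$ at $u_1$ or $u_2$, and on $W$. It is then unramified on $W$, so $\kappa=\kappa_0$ by (1). By 3.4(2), we are left with
$$(2)\qquad\sum_{i=1}^dO(Df_i)\prod_{j\neq i}O(f_j)=0.$$

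Suppose first that the triple is not quasi-split or that $\kappa_0\neq1$. Taking every $f_i$ equal to $e$ gives $d\,O(De)=0$. Taking then $f_3=f$ arbitrary, and the other $f_i$ equal to $e$, gives $O(Df)=0$.

Suppose now that the triple is quasi-split and $\kappa_0=1$. Take $f_3=f$ with $f^\bM=0$, and the other $f_i$ equal to $e$. Then $O(f)=0$, and (2) gives $O(Df)=0$. Letting $\gamma$ vary, we find that the cuspidal element $(Df)^\bM=-(\ell f)^\bM$ is zero. This is assertion (i). It implies that $(Df)^\bM=0$ for every $f$. Thus $O(Df)=0$ in all cases, and $D=0$. $\square$

\section{Change of gauge}

\subsection{Multipliers}

Fix a gauge $\Phi$. For $m\in{\cal R}$, expand the smooth periodic function $y\mapsto\Phi(m_y)$ as
$$\Phi(m_y)=\sum_{n\in{\mathbb Z}}\Phi_n(m)\,q^{-iny}.$$
Each $\Phi_n$ is a homomorphism, and $\Phi_n(m_y)=q^{-iny}\Phi_n(m)$.

Let $\beta\in\hat\Sigma_\tM^\tG$. By 1.3(2) and (3), the function $\sigma\mapsto\Phi_n(\mu_\beta(\sigma,\cdot))$ is a trigonometric polynomial on each induced tempered family. By 1.2(2), multiplication by this function is an endomorphism $X_n(\hg_\beta)$ of $I(\tM(F),\omega)$. These operators commute. By 1.3(2):

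(1) $X_n(\hg_\beta)$ translates supports in $\tilde\cA_\tM$ by $-n(\log q)\beta$.

Let $\bM'=(M',\cM',\tilde\zeta)$ be elliptic and relevant, normalised as in [II] 1.12. Let $\hg_{\beta,a}$ be the eigenspace of $\tilde\zeta$ in $\hg_\beta$ for the eigenvalue $a$. For $z\in Z_\tM^\tG$, the weight space of $\beta$ for the group $G'(z\tilde\zeta)$ is
$$(2)\qquad\hg'(z\tilde\zeta)_\beta=\hg_{\beta,\beta(z)^{-1}}.$$
Every $\hg_{\beta,a}$ is of this form. So $\mu(\sigma',\hg_{\beta,a},\cdot)\in{\cal R}$ for tempered $\sigma'$, and $X_n(\hg_{\beta,a})$ is defined on the endoscopic side. It is zero if $\hg_{\beta,a}=0$.

\ass{Lemma}{The operators $X_n(\hg_{\beta,a})$ act on $SI(\bM')$, independently of auxiliary data, and
$$(X_n(\hg_\beta)f)^{\bM'}=\sum_aX_n(\hg_{\beta,a})f^{\bM'}.$$}

Proof. A virtual character involves only finitely many functions $\mu(\sigma,\rho,\cdot)$. These are separated by finitely many coefficients $\ell_j(\rho)$. So on any finite set of representations, on one or several groups, any function of $\mu(\sigma,\rho,\cdot)$ coincides with a single polynomial in the $\ell_j(\rho)$.

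By Theorem 3.1(i), the transpose of $X_n(\hg_{\beta,a})$ therefore preserves stable tempered virtual characters. By 1.2(3), the operator acts on $SI(\bM')$. Independence of auxiliary data is proved as in 2.5(6).

Apply the same remark to $\rho=\hg_\beta$, to a stable tempered virtual character of $\bM'$, and to its transfer. Theorem 3.1(ii) shows that multiplication by $\Phi_n(\mu(\cdot,\hg_\beta,\cdot))$ commutes with the transfer of such characters. On the endoscopic side, $\mu(\sigma',\hg_\beta,s)=\prod_a\mu(\sigma',\hg_{\beta,a},s)$, and $\Phi_n$ is a homomorphism. We conclude by 1.2(3). $\square$

\subsection{Expansion of the equivariant integrals}

Write formally $X(\hg_\beta)=\sum_nX_n(\hg_\beta)$, and put $X_b=\prod_{\beta\in b}X(\hg_\beta)$ for $b\in{\cal B}_\tM^\tG$. Let $f\in I_{ac}(\tG(F),\omega)$. Above each point of $\tilde\cA_\tG$, the function $f_\tM$ has finite support in $\tilde\cA_\tM$. Since $b$ is a basis of $\cA_\tM^\tG$, 4.1(1) shows that the sum $X_bf_\tM$ is finite above each point of $\tilde\cA_\tM$. All its terms live on one finite set of Bernstein components. So it defines an element of $I_{ac}(\tM(F),\omega)$. Put
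$$C_\tM^\tG(\Phi)f=\sum_{b\in{\cal B}_\tM^\tG}\covol(b)\,X_bf_\tM.$$
Taking Fourier coefficients in 1.4(1) and (2), we see that $\phi_\tM^\Phi(f)$ exists and that
$$(1)\qquad\phi^\Phi_\tM(f)=\sum_{\tL\in\cL(\tM)}C_\tM^\tL(\Phi)\,\phi_\tL(f).$$

The families $c_\tQ$ attached to $\Phi$ and $-\Phi$ have product $1$. By 1.3(3), the $(\tG,\tR)$-family deduced from $c_\tQ(\sigma;\Lambda)$ is the one attached to the representation of $R(F)$ induced from $\sigma$. So [A1], Corollary 6.5, gives a polynomial identity in the $x_\beta$, which translates into
$$(2)\qquad\sum_{\tM\subset\tR\subset\tL}C_\tM^\tR(-\Phi)\,C_\tR^\tL(\Phi)=\begin{cases}1&\text{if }\tL=\tM,\\0&\text{otherwise.}\end{cases}$$

\ass{Proposition}{The recursion 1.6(1) defines $\omega$-equivariant distributions, and
$$I_\tM^\tG(\bg,\Phi,f)=\sum_{\tL\in\cL(\tM)}I_\tM^\tL\big(\bg,C_\tL^\tG(-\Phi)f\big).$$
The same formula holds with a system $B$ on both sides.}

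Proof. The right side is a linear form on $I_{ac}(\tG(F),\omega)$. Insert these forms into the right side of 1.6(1). By (1) and (2), the result is $\sum_\tL I_\tM^\tL(\bg,\phi_\tL(f))=J_\tM^\tG(\bg,f)$. So they solve the recursion.

For a system $B$, we have to take the limit as $a\to1$ of
$$\sum_{\tR\in\cL(\tM)}r_\tM^\tR(\gamma,a,B)I_\tR^\tG(a\gamma,\Phi,f)=\sum_{\tL\in\cL(\tM)}\ \sum_{\tR\in\cL^\tL(\tM)}r_\tM^\tR(\gamma,a,B)I_\tR^\tL\big(a\gamma,C_\tL^\tG(-\Phi)f\big).$$
The inner sum tends to $I_\tM^\tL(\gamma,B,C_\tL^\tG(-\Phi)f)$ by [II] 1.9. $\square$

\subsection{Stabilisation of the operators $C_\tM^\tG$}

For a quasi-split triple, put
$$SC_\tM^\tG(\Phi)f=v_\tM^\tG\sum_{b\in{\cal B}_\tM^\tG}X_bf_\tM.$$
By Lemma 4.1, this is a map from $SI_{ac}(\tG(F))$ to $SI_{ac}(\tM(F))$. Its analogue for endoscopic data does not depend on auxiliary data.

\ass{Proposition}{For any triple and any elliptic relevant datum $\bM'=(M',\cM',\tilde\zeta)$ of $\tM$,
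$$\big(C_\tM^\tG(\Phi)f\big)^{\bM'}=\sum_{z\in Z_\tM^\tG}i_{\tM'}(\tG,\tG'(z\tilde\zeta))\,SC_{\bM'}^{\bG'(z\tilde\zeta)}(\Phi)f^{\bG'(z\tilde\zeta)}.$$}

Proof. Write $\bG'=\bG'(z\tilde\zeta)$. The constant term of $f^{\bG'}$ on $\bM'$ is $g=(f_\tM)^{\bM'}$, whatever $z$ is.

If $\bG'$ is elliptic, then $Z_\tM^\tG\to Z_{\tM'}^{\tG'}$ is an isogeny of degree $i_{\tM'}(\tG,\tG')^{-1}$, by [II] 1.12(2). Comparing character lattices gives
$$i_{\tM'}(\tG,\tG')\,v_{\tM'}^{\tG'}=v_\tM^\tG.$$
If $\bG'$ is not elliptic, its weights contain no basis of $\cA_\tM^\tG$. By 4.1(2), the right side of the proposition is therefore
$$v_\tM^\tG\sum_{b\in{\cal B}_\tM^\tG}\ \sum_{z\in Z_\tM^\tG}\ \prod_{\beta\in b}X(\hg_{\beta,\beta(z)^{-1}})\,g.$$
For fixed $b$, the map $z\mapsto(\beta(z)^{-1})_{\beta\in b}$ is an isogeny onto $({\mathbb C}^\times)^b$, of degree $\covol(b)/v_\tM^\tG$. So the expression equals
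$$\sum_b\covol(b)\prod_{\beta\in b}\Big(\sum_aX(\hg_{\beta,a})\Big)g.$$
By Lemma 4.1, this is the left side. $\square$

\subsection{Proof of Theorem 1.6}

For a quasi-split triple, put
$$(1)\qquad{\cal S}_\tM^\tG(\bd,B,f)=\sum_{\tL\in\cL(\tM)}S_\tM^\tL\big(\bd,B,SC_\tL^\tG(-\Phi)f\big).$$
This form is stable, by 1.2(1) and 4.3. It is compatible with changes of auxiliary data, because its ingredients are.

Now take any triple, with $\bM'$ and $\bd$ as in assertion (ii). The identity for $\Phi=0$ extends to functions in $I_{ac}$, since its terms see only finitely many fibres of $\tilde H$ ([II] 1.7(1) and 1.10(2)). Apply it to each term of Proposition 4.2. Then $I_\tM^\tG({\rm transfer}(\bd),\Phi,f)$ equals
$$\sum_{\tL\in\cL(\tM)}\ \sum_{\tilde s\in\tilde\zeta Z_\tM^\tL}i_{\tM'}(\tL,\tL'(\tilde s))\,S_{\bM'}^{\bL'(\tilde s)}\Big(\bd,B^\tL,\big(C_\tL^\tG(-\Phi)f\big)^{\bL'(\tilde s)}\Big).$$
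Only elliptic data $\bL'(\tilde s)$ contribute, and they are relevant because $\bM'$ is. Proposition 4.3 expands the last argument as a sum over $\tilde t\in\tilde sZ_\tL^\tG$.

We regroup the sums using three facts from [II] 1.14 and 2.6.

$\bullet$ The triples $(\tL,\tilde s,\tilde t)$ correspond bijectively to the pairs formed by $\tilde t\in\tilde\zeta Z_\tM^\tG$ and a Levi space $\tL'$ of $\tG'(\tilde t)$ containing $\tM'$.

$\bullet$ $i_{\tM'}(\tL,\tL'(\tilde s))\,i_{\tL'(\tilde s)}(\tG,\tG'(\tilde t))=i_{\tM'}(\tG,\tG'(\tilde t))$.

$\bullet$ The system $B^\tG$ restricts to $B^\tL$.

For fixed $\tilde t$, the sum over $\tL'$ is (1) for $\bG'(\tilde t)$. Hence
$$(2)\qquad I_\tM^\tG({\rm transfer}(\bd),\Phi,f)=\sum_{\tilde t\in\tilde\zeta Z_\tM^\tG}i_{\tM'}(\tG,\tG'(\tilde t))\,{\cal S}_{\bM'}^{\bG'(\tilde t)}(\bd,B^\tG,f^{\bG'(\tilde t)}).$$
For a quasi-split triple, the same calculation gives (2) with an arbitrary system $B$ on both sides. For $\bM'=\bM$, this says that the forms ${\cal S}$ satisfy the recursion 1.6(2). By induction on $\dim G_{SC}$, that recursion makes sense and
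$$S_\tM^\tG(\bd,B,\Phi,f)={\cal S}_\tM^\tG(\bd,B,f).$$
This proves (i). Formula (2) and its variant are then (ii) and (iii). The last assertion follows from Lemma 1.5. $\square$

\subsection{The unramified case}

Suppose that the triple is unramified. Let $\tilde K$ be a hyperspecial subspace, whose group $K$ is in good position with respect to $M$, and use $K$ to define the weights.

\ass{Proposition}{If $f\in C_c^\infty(\tG(F))$ is bi-invariant under $K$, then $I_\tM^\tG(\bg,\Phi_L,f)=J_\tM^\tG(\bg,f)$ for every $\bg$.}

Proof. By 1.6(1), it suffices to prove that $J_\tL^\tG(\tilde\sigma,\Phi_L,f)=0$ for $\tL\in\cL(\tM)$ with $\tL\neq\tG$. The image of the induced operator of $f$ consists of $K$-fixed vectors. So we may assume that $\sigma$ is spherical.

In that case, the formula of Gindikin and Karpelevich gives $\mu_\beta(\sigma,s)=|L(1+s)/L(s)|^2$ on $i{\mathbb R}$, where $L(s)=L(s,\sigma,\hg_\beta)$. Hence $A=1$ and $r_\beta(\sigma,s)=L(s)/L(1+s)$. By the same formula, $R_{Q|P}(\sigma)^{-1}R_{Q|P}(\sigma_\Lambda)$ fixes the spherical vector for all $\tQ$ and $\Lambda$. The term attached to a constant $(\tG,\tL)$-family is zero when $\tL\neq\tG$. We conclude by Lemma 1.5. $\square$

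\bigskip

Assume the hypotheses of [II] 4.1, and take $f={\bf 1}_{\tilde K}$ and $\bM'$ unramified. The transfers of $f$ are the unit functions, by the fundamental lemma. The system $B^\tG$ has no effect, by the proof of Lemma 1.9 of [II]. By the proposition, the recursion 1.6(2) for $\Phi_L$ becomes the one that defines $s_\tM^\tG(\cdot,\tilde K)$ in [II] 4.2. Theorem 1.6(ii) then reads
$$r_\tM^\tG({\rm transfer}(\bd),\tilde K)=r_\tM^{\tG,{\cal E}}(\bM',\bd,\tilde K).$$
Thus Theorems 1.16 and 4.4 of [II] are both cases of Theorem 1.6. This is not a new proof of the weighted fundamental lemma, on which 1.2(1) and 3.3(1) depend.

\bigskip

{\bf Bibliography}

[A1] J. Arthur: {\it The trace formula in invariant form}, Annals of Math. 114 (1981)

[A2] J. Arthur: {\it On a family of distributions obtained from Eisenstein series II: explicit formulas}, Amer. J. Math. 104 (1982)

[A3] J. Arthur: {\it The invariant trace formula I, II}, J. Amer. Math. Soc. 1 (1988)

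[A4] J. Arthur: {\it Intertwining operators and residues I. Weighted characters}, J. Funct. Anal. 84 (1989)

[A5] J. Arthur: {\it On local character relations}, Selecta Math. 2 (1996)

[A6] J. Arthur: {\it Canonical normalization of weighted characters and a transfer conjecture}, C. R. Math. Acad. Sci. Soc. R. Can. 20 (1998)

[A7] J. Arthur: {\it Endoscopic $L$-functions and a combinatorial identity}, Canad. J. Math. 51 (1999)

[A8] J. Arthur: {\it A stable trace formula III. Proof of the main theorems}, Annals of Math. 158 (2003)

[A9] J. Arthur: {\it Parabolic transfer for real groups}, J. Amer. Math. Soc. 21 (2008)

[AC] J. Arthur, L. Clozel: {\it Simple algebras, base change, and the advanced theory of the trace formula}, Annals of Math. Studies 120 (1989)

[CL] P.-H. Chaudouard, G. Laumon: {\it Le lemme fondamental pond\'er\'e II. \'Enonc\'es cohomologiques}, Annals of Math. 176 (2012)

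[Ch] K. Choiy: {\it Transfer of Plancherel measures for unitary supercuspidal representations between $p$-adic inner forms}, Canad. J. Math. 66 (2014), arXiv:1308.5443

[GP] L. Gratien, X. Pig\'e: {\it The weighted fundamental lemma via $p$-adic integration}, arXiv:2612.33495

[HD] C. Halleck-Dub\'e: {\it The weighted fundamental lemma for non-split groups}, arXiv:2611.26750

[He] G. Henniart: {\it La conjecture de Langlands locale pour $GL(3)$}, M\'em. Soc. Math. France 11--12 (1984)

[KS] R. Kottwitz, D. Shelstad: {\it Foundations of twisted endoscopy}, Ast\'erisque 255 (1999)

[L] R. P. Langlands: {\it On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. 544 (1976)

[MS] G. Mui\'c, G. Savin: {\it Complementary series for Hermitian quaternionic groups}, Canad. Math. Bull. 43 (2000)

[MW] C. M{\oe}glin, J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue}, Progress in Math. 316, 317 (2016); Chapter X is arXiv:1412.2981

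[Sh] F. Shahidi: {\it A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Annals of Math. 132 (1990)

[Si] A. Silberger: {\it Discrete series and classification for $p$-adic groups I}, Amer. J. Math. 103 (1981)

[II] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue II: int\'egrales orbitales et endoscopie sur un corps local non-archim\'edien; d\'efinitions et \'enonc\'es des r\'esultats}, arXiv:1401.7127

[W1] J.-L. Waldspurger: {\it La formule de Plancherel pour les groupes $p$-adiques, d'apr\`es Harish-Chandra}, J. Inst. Math. Jussieu 2 (2003)

[W2] J.-L. Waldspurger: {\it La formule des traces locale tordue}, Memoirs Amer. Math. Soc. 251 (2018)

\end{document}
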